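\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On radial eigenvalues of the $p$-Laplacian on a ball which possess nonradial eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension $N\ge2$, each radial Dirichlet eigenvalue of the $p$-Laplacian on a ball, apart from the first, has a nonradial eigenfunction for some $p$. Moreover, such exponents are dense in $(1,+\infty)$: any interval contains at least $ck^{1/3}$ of them for the $k$th radial eigenvalue, once $k$ is large. We also show that for large $p$ every higher variational eigenvalue has a nonradial eigenfunction, and that the disk has many nonvariational eigenvalues below the second radial one.
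\end{abstract}

\section{Introduction}
Let $B$ be the open unit ball in $\mathbb R^N$, $N\ge2$, and let $p>1$. We study the problem
\begin{equation}\label{D}
-\Delta_pu=\lambda|u|^{p-2}u\quad\text{in }B,\qquad u=0\quad\text{on }\partial B.
\end{equation}
Three families of its eigenvalues will be compared. The first is the variational sequence $\lambda_j(p)$ of \cite{DR}, recalled in Section~2. The second consists of the radial eigenvalues $\mu_k(p)=\nu_k(p)^p$, where $\nu_k(p)$ is the $k$th positive zero of the solution $\Phi$ of
\begin{equation}\label{Phi}
-(r^{N-1}|\Phi'|^{p-2}\Phi')'=r^{N-1}|\Phi|^{p-2}\Phi,\qquad\Phi(0)=1,\quad\Phi'(0)=0.
\end{equation}
Every radial eigenfunction is a multiple of some $\Phi_k(x)=\Phi(\nu_k|x|)$, and $\mu_k$ is continuous in $p$, see \cite{dPM}. The third family is formed by the first eigenvalues $\tau_n(p)$ of the wedges
$$
B^{\pi/n}=\{(r\cos\theta,r\sin\theta,z)\in B:\ r>0,\ 0<\theta<\pi/n\}.
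$$
They increase strictly with $n$, and odd reflections turn them into eigenvalues of \eqref{D} with nonradial eigenfunctions \cite{ADS}.

Write $\alpha_{m,k}$ for the $k$th positive zero of the Bessel function $J_m$, and put $m_0=N/2-1$. For $p=2$ the eigenvalues are $\alpha_{m_0+d,k}^2$, where $d$ is the degree of a spherical harmonic. By Siegel's proof of Bourget's hypothesis \cite[\S15.28]{Wat},
\begin{equation}\label{Bourget}
\alpha_{m_0,k}\ne\alpha_{m_0+d,l}\quad\text{for all }d,k,l\in\mathbb N .
\end{equation}
Thus a radial eigenvalue of the Laplacian has only radial eigenfunctions.

Answering a question from \cite{ADS}, Bobkov and Dr\'abek found that this may fail for $p\ne2$. For $N=2$ they proved that $\mu_2(p)=\tau_2(p)$ for some $p<2$, and that for each $k\ge3$ one has $\mu_k(p)=\tau_n(p)$ for some $n$ and some $p>2$ \cite[Theorem 1.3, Corollary 1.4, Theorem 1.5]{BD}. This gives one exponent for each $k$, in the plane. We know of no later result on the number or location of such exponents, and of none for $N\ge3$. Our first theorem removes the restriction on the dimension. Since $\mu_1$ is simple, it covers all possible cases.

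\begin{theorem}\label{th:all}
For every $N\ge2$ and every $k\ge2$ there exists $p>1$ such that $\mu_k(p)$ has a nonradial eigenfunction. If $(N,k)\ne(2,2)$, one can take $p>2$.
\end{theorem}

The second theorem, which is new also on the disk, shows that the phenomenon occurs in every range of $p$. Let $-\mathsf a\approx-2.338$ be the largest zero of the Airy function, and set
\begin{equation}\label{gamma}
\gamma(p)=\mathsf a\left(\frac{(p-3)\sin^3(\pi/p)}{2(p-1)\sin(3\pi/p)}\right)^{1/3},\qquad p>\frac32,
\end{equation}
with the value at $p=3$ defined by continuity. This function is strictly decreasing (Lemma~\ref{lem:gamma}).

\begin{theorem}\label{th:dense}
Let $N\ge2$ and $1<p_1<p_2$. Denote by $M_k$ the number of exponents $p\in(p_1,p_2)$ such that $\mu_k(p)=\tau_n(p)$ for some $n$. Then $M_k\ge ck^{1/3}$ for some $c>0$ and all large $k$. More precisely, as $k\to+\infty$,
\begin{itemize}
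\item[\rm(i)] $M_k\ge(\gamma(p_1)-\gamma(p_2)-o(1))(\pi k)^{1/3}$ if $p_1>3/2$;
\item[\rm(ii)] $M_k\ge ck^{1/(2p_1)}$ if $p_1<3/2$.
\end{itemize}
In particular, the exponents for which some radial eigenvalue has a nonradial eigenfunction are dense in $(1,+\infty)$.
\end{theorem}

The restriction to large $k$ cannot be dropped: by \eqref{Bourget} and continuity, for fixed $k$ no curve $\tau_n$ meets $\mu_k$ near $p=2$. The proof rests on the following expansion, in which $\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}$, so that $\pi_p^p$ is the first eigenvalue of the interval $(0,1)$.

\begin{proposition}\label{prop:wedge}
Let $N\ge2$ and $t_n(p)=\frac{\pi}{\pi_p}\tau_n(p)^{1/p}-n$. As $n\to+\infty$,
\begin{itemize}
\item[\rm(i)] $t_n(p)=(\gamma(p)+o(1))\,n^{1/3}$ if $p>3/2$;
\item[\rm(ii)] $c\,n^{1/(2p)}\le t_n(p)\le C\,n^{1/(2p)}$ if $1<p<3/2$, where $c,C>0$ depend on $N$ and $p$.
\end{itemize}
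\end{proposition}

For $p=2$ this is the classical formula $\alpha_{n,1}=n+2^{-1/3}\mathsf a\,n^{1/3}+\dots$; see \cite{DaR} for the Airy operator in thin linear problems. For $p>2$, a quadratic longitudinal correction on thin cylinders was found in \cite{Chen}.

We turn to the place of $\mu_k$ among the variational eigenvalues. It is known that $\lambda_k(p)<\mu_k(p)$ for $k\ge2$ \cite[Theorem 1.1]{BD}, and that $\lambda_3(p)<\mu_2(p)$ on the disk \cite{ABP}.

\begin{theorem}\label{th:var}
There exist $c,C>0$ and $p_N>2$, depending only on $N$, with the following properties.
\begin{itemize}
\item[\rm(i)] For all $p>1$ and $k\ge2$, at least $ck^N$ indices $j$ satisfy $\lambda_j(p)<\mu_k(p)$, and at most $Ck^N$ satisfy $\lambda_j(p)\le\mu_k(p)$.
\item[\rm(ii)] If $p\ge p_N$, then every $\lambda_j(p)$ with $j\ge2$ has a nonradial eigenfunction. Hence, for all $p\ge p_N$ and $k\ge2$, either $\mu_k(p)$ has a nonradial eigenfunction or $\mu_k(p)\notin\{\lambda_j(p)\}_{j\in\mathbb N}$.
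\end{itemize}
\end{theorem}

Part (i) is essentially the Weyl-type estimate of \cite{Fr,GP}, with constants uniform in $p$. Part (ii) has no linear counterpart: for $p=2$ infinitely many $\lambda_j$ have only radial eigenfunctions. Its proof has a further consequence.

\begin{theorem}\label{th:nonvar}
Let $N=2$. There exists $c>0$ such that, for all large $p$, the problem \eqref{D} has at least $c\sqrt p$ distinct eigenvalues below $\mu_2(p)$ which belong neither to $\{\lambda_j(p)\}$, nor to the sequences defined by the Krasnosel'skii genus or by the cohomological index \cite{Per}.
\end{theorem}

Nonvariational eigenvalues were recently found in rectangles and boxes for $p$ near $2$ \cite{Bob,FPS}, and in specially constructed domains for every $p\ne2$ \cite{FP}. On the disk, by contrast, there are none below a fixed level if $p$ is close to $2$ \cite[Corollary 4.1]{FPS}.

\begin{remark}
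We do not determine all exponents for which a given $\mu_k$ has a nonradial eigenfunction. In particular, we do not prove that two given curves cross only once. Nor do we decide which alternative in Theorem~\ref{th:var}(ii) holds for given $p$ and $k$.
\end{remark}

\section{Preliminaries}
Put $R(u)=\|\nabla u\|_p^p/\|u\|_p^p$, $\mathcal S=\{u\in W_0^{1,p}(B):\|u\|_p=1\}$ and $p'=p/(p-1)$. Let $X$ be either $W_0^{1,p}(B)$ or its subspace of functions invariant under a finite group of rotations. Define
$$
\lambda_j(p;X)=\inf_h\max_{S^{j-1}}R\circ h,
$$
where $h:S^{j-1}\to\mathcal S\cap X$ ranges over odd continuous maps. We write $\lambda_j(p)$ if $X=W_0^{1,p}(B)$. The Palais--Smale condition holds, and these numbers are critical values of $R$ on $\mathcal S\cap X$ \cite{DR}. Averaging test functions over the group shows that the critical points solve \eqref{D}. If $u_1,\dots,u_j\in X\setminus\{0\}$ are nonzero on pairwise disjoint sets, their normalized linear combinations give
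\begin{equation}\label{disjoint}
\lambda_j(p;X)\le\max_iR(u_i).
\end{equation}
We freely use that the first eigenvalue of a domain is simple, that it is the only eigenvalue with an eigenfunction of constant sign, and that $\lambda_1(p)<\lambda_2(p)$. Except in Lemma~\ref{lem:lock} and Sections 3.2--3.3, positive constants $c,C$ depend only on $N$.

\begin{lemma}\label{lem:zeros}
For all $p>1$ we have $1\le\nu_1\le N+1$ and $2^{2-N}\le\nu_{i+1}-\nu_i\le2(N+1)$. In particular, $ck\le\nu_k\le Ck$. Moreover, $\nu_k(p)=\pi_pk+O(\log k)$ as $k\to+\infty$ for fixed $p$, and $\nu_k(p)\to2k-1$ as $p\to+\infty$ for fixed $k$.
\end{lemma}
\begin{proof}
Recall that $\pi_p\ge2$ and $\pi_p\to2$ as $p\to+\infty$. Since $B$ lies in a slab of width $2$, we get $\nu_1\ge\pi_p/2\ge1$. The test function $1-|x|$ gives $\nu_1^p\le\prod_{i=1}^N(1+p/i)\le(N+1)^p$. These bounds also show that $\nu_1\to1$ as $p\to+\infty$.

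Let $\ell_i=\nu_{i+1}-\nu_i$. The shell $\{\nu_i<|x|<\nu_{i+1}\}$ has first eigenvalue $1$ and contains a ball of radius $\ell_i/2$, so $\ell_i\le2\nu_1$. Bounding the weight $r^{N-1}$ in the radial Rayleigh quotient of the shell by its extreme values, we obtain
$$
\Big|\log\frac{\ell_i}{\pi_p}\Big|\le\frac{N-1}p\log\Big(1+\frac{\ell_i}{\nu_i}\Big).
$$
If $\ell_i\le1$, this gives $\ell_i\ge2^{2-N}$. It then gives $\ell_i=\pi_p+O(1/i)$ for fixed $p$, and $\ell_i\to2$ as $p\to+\infty$.
\end{proof}

\begin{lemma}\label{lem:weyl}
For all $p>1$ and $j\in\mathbb N$ we have $cj^{1/N}\le\lambda_j(p)^{1/p}\le Cj^{1/N}$. The lower bound also holds for the sequences defined by the genus and by the cohomological index.
\end{lemma}
\begin{proof}
The ball contains $j$ disjoint balls of radius $cj^{-1/N}$, so the upper bound follows from \eqref{disjoint} and $\nu_1\le N+1$. The lower bound for $j=1$ is $\nu_1\ge1$. For $j\ge2$ divide $[-1,1]^N$ into $M^N$ equal cubes, where $M=\lfloor(j-1)^{1/N}\rfloor$. The admissible sets in all three minimax schemes have genus at least $j$. Hence each contains a function $u$ with zero mean on every cube. The Poincar\'e inequality \cite[(7.45)]{GT}, whose constant is independent of $p$, yields $\|u\|_p\le CM^{-1}\|\nabla u\|_p$.
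\end{proof}

Next we introduce further curves of nonradial eigenvalues. A \emph{symmetry class} in $\mathbb R^m$ is a finite group $G\subset O(m)$ together with a surjective homomorphism $\chi:G\to\{\pm1\}$. A function is \emph{equivariant} if $u\circ g=\chi(g)u$ for all $g\in G$. We say that the class has \emph{type} $(d,T)$ if $d$ is the least degree of a nonzero equivariant polynomial and there is a unit vector $e$ such that
$$
|e-ge|^2\ge4/T\quad\text{whenever }\chi(g)=-1.
$$
For $m\le N$ we let $G$ act trivially on the remaining coordinates. Denote by $\sigma(p)$ the minimum of $R$ over nonzero equivariant functions in $W_0^{1,p}(B)$.

\begin{lemma}\label{lem:class}
For a class of type $(d,T)$, the number $\sigma(p)$ is an eigenvalue of \eqref{D} with a nonradial eigenfunction. It is continuous in $p$, and
$$
\sigma(2)=\alpha_{m_0+d,1}^2,\qquad\limsup_{p\to+\infty}\sigma(p)^{1/p}\le1+\sqrt T.
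$$
\end{lemma}
\begin{proof}
Replacing a test function $\varphi$ by $|G|^{-1}\sum_g\chi(g)\varphi\circ g$, we see that a minimizer solves \eqref{D}. It is nonradial because $\chi$ is nontrivial.

The same averaging shows that equivariant functions from $C_c^\infty(B)$ are dense among all equivariant ones, so $\sigma$ is upper semicontinuous. Let $p_i\to p$, with $\sigma(p_i)$ convergent. A subsequence of normalized minimizers converges weakly in $W_0^{1,q}(B)$ for all $q\in(1,p)$, and strongly in $L^s(B)$ for some $s>p$. The limit $u$ is equivariant, $\|u\|_p=1$, and $\|\nabla u\|_p^p\le\lim\sigma(p_i)$. As $u$ has zero trace, $u\in W_0^{1,p}(B)$. Thus $\sigma$ is continuous.

A homogeneous equivariant polynomial of degree $d$ is harmonic, since its Laplacian is equivariant and has lower degree. The value of $\sigma(2)$ follows by separation of variables and the monotonicity of $\alpha_{m,l}$ in $m$ and $l$.

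Finally, let $\varrho=1/(1+\sqrt T)$ and
$$
v_\pm(x)=\max_{\chi(g)=\pm1}\big(\varrho-|x-(1-\varrho)ge|\big)_+ .
$$
Centres with opposite values of $\chi$ are at distance at least $2(1-\varrho)/\sqrt T=2\varrho$. So $v_+-v_-$ is equivariant, $1$-Lipschitz, vanishes on $\partial B$ and has maximum $\varrho$. Its Rayleigh quotient gives the last claim.
\end{proof}

We need three sources of classes.

(a) The dihedral group $D_n$ of order $2n$ with $\chi=\det$ has type $(n,T_n)$, where $T_n=\sin^{-2}\frac\pi{2n}$; take $e$ on the bisector of two adjacent mirrors. We regard $D_1$ as acting on $\mathbb R$. For this class $\sigma=\tau_n$. As $p\to+\infty$, the $p$th root of the first eigenvalue of a domain tends to the reciprocal of its inradius \cite{JLM}. Hence
\begin{equation}\label{tauinf}
\tau_n(p)^{1/p}\to1+\sqrt{T_n}\quad\text{as }p\to+\infty.
\end{equation}
Note that $T_1=1$, $T_2=2$, $T_3=4$, $T_4=4+2\sqrt2$. The increments $T_{n+1}-T_n$ increase strictly, since $\sin^{-2}x-x^{-2}$ is a power series in $x^2$ with positive coefficients.

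(b) The product of classes of types $(d',T')$ in $\mathbb R^{m'}$ and $(d'',T'')$ in $\mathbb R^{m''}$, with $\chi=\chi'\chi''$, has type $(d'+d'',T'+T'')$ in $\mathbb R^{m'+m''}$. Indeed, its equivariant polynomials are sums of products of equivariant polynomials of the factors, and one takes $e=(\sqrt{T'}e',\sqrt{T''}e'')/\sqrt{T'+T''}$.

(c) Let $H\subset\mathbb F_2^7$ be the Hamming code. Its nonzero words have weight $3$, $4$ or $7$, and those of $H^\perp$ have weight $4$. Let $w\in H$ act on $\mathbb R^7$ by $x_i\mapsto(-1)^{w_i}x_i$, and put $\chi(w)=(-1)^{\sum w_i}$. A monomial is equivariant exactly when its exponent vector lies in $(1,\dots,1)+H^\perp$ modulo $2$, so $d=3$. For $e=(1,\dots,1)/\sqrt7$ and $w\ne0$ we have $|e-we|^2\ge12/7$. This class has type $(3,7/3)$.

\medskip
The next two lemmas concern the one-dimensional problem. Let $\Lambda=\pi_p^p$, and let $s>0$ be the first Dirichlet eigenfunction on $(0,1)$ with $\int_0^1s^p\,dt=1$. From $|s'(t)|^{p-1}=\Lambda|\int_{1/2}^ts^{p-1}|$ we get
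\begin{equation}\label{sprime}
|s'(t)|\asymp|t-1/2|^{1/(p-1)}\quad\text{on }(0,1).
\end{equation}
Thus $I=\int_0^1|s'|^{p-2}s^2\,dt$ is finite exactly when $p>3/2$.

\begin{lemma}\label{lem:lock}
Let $Q(v)=\|v'\|_p^p-\Lambda\|v\|_p^p$. For every $\eta>0$ there is $C_\eta$ such that
$$
\big\||v|^p-\|v\|_p^p\,s^p\big\|_\infty\le\eta\|v\|_p^p+C_\eta Q(v)\quad\text{for all }v\in W_0^{1,p}(0,1).
$$
\end{lemma}
\begin{proof}
We may assume $\|v\|_p=1$. By the simplicity of $\Lambda$ and the compact embedding into $C[0,1]$, there is $\eta'>0$ such that the left side is at most $\eta$ when $Q(v)\le\eta'$. If $Q(v)>\eta'$, the left side is at most $Q(v)+\Lambda+\|s\|_\infty^p\le C_\eta Q(v)$.
\end{proof}

\begin{lemma}\label{lem:gamma}
For $p>3/2$ we have $\gamma(p)=\mathsf a\,\big(2\pi^2I/(p^2\Lambda)\big)^{1/3}$, and $\gamma$ is strictly decreasing.
\end{lemma}
\begin{proof}
The function $s(t)$ is a multiple of $S(\pi_pt)$, where $(p-1)|S'|^p+S^p=1$. Using $S^p$ as the variable of integration and writing $\mathrm B$ for the Beta function, we find
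$$
\frac{\pi_p^2I}{\Lambda}=(p-1)^{\frac2p-1}\frac{\mathrm B(3/p,2-3/p)}{\mathrm B(1+1/p,1-1/p)}=(p-1)^{\frac2p-1}\frac{(p-3)\sin(\pi/p)}{\sin(3\pi/p)}.
$$
The formula for $\pi_p$ now gives the first claim.

Put $\beta=\pi/p\in(0,2\pi/3)$ and $y=\pi-3\beta$. Then $\gamma^3$ is a constant multiple of $\frac{\sin^3\beta}{\pi-\beta}\cdot\frac y{\sin y}$. Its logarithmic derivative in $\beta$ equals $\frac1{\pi-\beta}+3(\cot\beta-L(y))$, where $L(y)=1/y-\cot y$ is odd and increasing on $(-\pi,\pi)$. It suffices to check that $L(y)\le\cot\beta$. For $\beta<\pi/3$ we have $L(y)\le\tan(y/2)=\cot(3\beta/2)<\cot\beta$. For $\pi/3\le\beta\le\pi/2$ we have $L(y)\le0\le\cot\beta$. For $\beta>\pi/2$ we have $L(y)<-2/\pi<-1/\sqrt3<\cot\beta$.
\end{proof}

For $p>2$ the functional $R$ is $C^2$ on $W_0^{1,p}(B)\setminus\{0\}$. The last two lemmas estimate the Morse index of $\Phi_k$ from below and from above.

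\begin{lemma}\label{lem:index}
Let $p>2$ and $k\ge2$. Then $R''(\Phi_k)$ is negative definite on a subspace of dimension at least $c\,p^{(N-1)/2}k^N$. If $N=k=2$ and $1\le m\le c\sqrt p$, it is negative definite on a two-dimensional space of functions invariant under the rotation by $2\pi/m$.
\end{lemma}
\begin{proof}
We rescale to the ball of radius $\nu_k$. Up to a positive factor, the second variation is
$$
\mathcal H(\varphi)=\int\Big(|\nabla\Phi|^{p-2}\big(|\nabla\varphi|^2+(p-2)\varphi_r^2\big)-(p-1)|\Phi|^{p-2}\varphi^2\Big)dx.
$$
For $\varphi=f(r)Y(x/r)$ with $\|Y\|_{L^2(S^{N-1})}=1$ it equals
$$
(p-1)\,\mathfrak h(f)+\|\nabla Y\|_2^2\int r^{N-3}|\Phi'|^{p-2}f^2\,dr,
$$
where $\mathfrak h(f)=\int r^{N-1}(|\Phi'|^{p-2}f'^2-|\Phi|^{p-2}f^2)\,dr$.

Fix $i\le k-1$ and multiply $\Phi$ by a constant so that $\Phi'(\nu_i)=1$. This does not affect the sign of $\mathcal H$. By \eqref{Phi}, the function $\mathcal E=(p-1)|\Phi'|^p+|\Phi|^p$ satisfies
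$$
0\ge\mathcal E'=-p(N-1)|\Phi'|^p/r\ge-2(N-1)\mathcal E/r.
$$
Hence $\mathcal E\le4^{N-1}(p-1)$ for $r\ge\nu_i/2$. Consequently, $|\Phi'|^{p-2}\le C$ and $|\Phi|\le C$ there.

Let $f_0=\Phi\mathbf 1_{[\nu_i,\nu_{i+1}]}$ and $\phi(r)=(1-2^{N-1}|r-\nu_i|)_+$. By Lemma~\ref{lem:zeros}, both are supported in an interval of length at most $C$ on which $\nu_i/2\le r\le C\nu_i$. Integration by parts gives $\mathfrak h(f_0)=0$ and, for the associated bilinear form, $\mathfrak h(f_0,\phi)=-\nu_i^{N-1}$. Also $\mathfrak h(\phi)\le C\nu_i^{N-1}$. So, for a small $\eta>0$ depending only on $N$, the function $f_i=f_0+\eta\phi$ satisfies
$$
\mathfrak h(f_i)\le-\eta\,\nu_i^{N-1},\qquad\int r^{N-3}|\Phi'|^{p-2}f_i^2\,dr\le C\nu_i^{N-3}.
$$
Therefore $\mathcal H(f_iY)<0$ for all $Y\ne0$ in the span of the spherical harmonics with eigenvalues at most $c\,p\,i^2$. This span has dimension at least $c\,p^{(N-1)/2}i^{N-1}$. The functions $f_i$ with odd $i$ have disjoint supports, and summation over odd $i\le k-1$ proves the first claim. For the second, use $f_1\cos m\theta$ and $f_1\sin m\theta$.
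\end{proof}

The following bound goes back, in Hilbert spaces, to Lazer and Solimini \cite{LS}. We give a proof which needs no Fredholm property.

\begin{lemma}\label{lem:LS}
Let $p>2$. Suppose that $\pm u$ are the only critical points of $R$ on $\mathcal S\cap X$ at the level $\lambda=\lambda_j(p;X)$. If $R''(u)$ is negative definite on a finite-dimensional subspace $V\subset X$, then $\dim V<j$.
\end{lemma}
\begin{proof}
Suppose that $\dim V\ge j$. Since $R''(u)[u,u]=0$, we can write $X=\mathbb Ru\oplus V\oplus W$ with $W$ closed. By the implicit function theorem, for small $w\in W$ the map $v\mapsto R(u+v+w)$ has a critical point $v_*(w)\in V$, continuous in $w$, with $v_*(0)=0$. Let $\Psi(v,w)$ be the $L^p$-normalization of $u+v_*(w)+v+w$, and put $K_a=\{\|v\|\le a\varrho,\ \|w\|\le a\varrho\}$. For small $\varrho>0$, $\Psi$ maps $K_3$ homeomorphically onto a closed neighbourhood of $u$ in $\mathcal S\cap X$, which is disjoint from its negative. Moreover, $v\mapsto R(\Psi(v,w))$ is concave in $K_3$, with maximum at $v=0$.

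Given $\varepsilon>0$, choose an odd continuous $h:S^{j-1}\to\mathcal S\cap X$ with $\max R\circ h<\lambda+\varepsilon$. We modify $h$ twice near $u$, making the odd counterpart of each change near $-u$.

On the open set $U=h^{-1}(\Psi(\operatorname{int}K_3))$ write $h=\Psi(v,w)$. Take $\zeta\in C_c(U;[0,1])$ equal to $1$ on $h^{-1}(\Psi(K_2))$. Since $j-1<\dim V$, we can approximate $v$ uniformly on $\operatorname{supp}\zeta$ by a smooth map $\tilde v$ which omits $0$. Replace $v$ by $v+\zeta(\tilde v-v)$. If the approximation is close enough, then still $\max R\circ h<\lambda+\varepsilon$, and the image of $h$ avoids $\Psi(K_{3/2}\cap\{v=0\})$.

Next let $\vartheta(w)=\min\{1,(3-2\|w\|/\varrho)_+\}$. Compose $h$ with the map which acts in $K_{3/2}\setminus\{v=0\}$ by
$$
(v,w)\mapsto\big(\max\{\|v\|,\varrho\,\vartheta(w)\}\,v/\|v\|,\ w\big)
$$
and is the identity outside $\Psi(K_{3/2})$. This map is continuous and does not increase $R$. The new image avoids $\mathcal U=\Psi(\operatorname{int}K_1)\cup-\Psi(\operatorname{int}K_1)$.

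The neighbourhood $\mathcal U$ of $\pm u$ does not depend on $\varepsilon$. For small $\varepsilon$, the deformation lemma \cite[Theorem II.3.11]{Str} gives an odd homeomorphism of $\mathcal S\cap X$ which sends $\{R<\lambda+\varepsilon\}\setminus\mathcal U$ into $\{R<\lambda-\varepsilon\}$. This contradicts the definition of $\lambda$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th:all}}
The case $N=2$ is the result of \cite{BD} quoted in Section~1, so let $N\ge3$. As in \cite{BD}, we compare $p=2$ with $p=+\infty$. Put $K=(2k-2)^2$, so that $\nu_k(p)\to1+\sqrt K$ as $p\to+\infty$. By Lemma~\ref{lem:class} and the intermediate value theorem, it suffices to find a class of type $(d,T)$ such that
\begin{equation}\label{crit1}
T<K\quad\text{and}\quad\alpha_{m_0+d,1}>\alpha_{m_0,k}.
\end{equation}
It also suffices to find one such that
\begin{equation}\label{crit2}
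T<K<T_d.
\end{equation}
Indeed, under \eqref{crit2} the curves $\sigma$ and $\tau_d$ coincide at $p=2$, where they differ from $\mu_k$ by \eqref{Bourget}. By \eqref{tauinf}, $\sigma<\mu_k<\tau_d$ for large $p$. So one of the two curves crosses $\mu_k$ in $(2,+\infty)$.

\emph{Case $k\ge3$, $N\ge4$.} Let $d$ be the least integer with $T_d>K$. Since $K\ge16$, we have $d\ge5$, and therefore $T_{d-1}-T_{d-2}>T_3-T_2=2$. The class $D_{d-2}\times D_2$ has type $(d,T_{d-2}+2)$, and $T_{d-2}+2<T_{d-1}\le K$. Thus \eqref{crit2} holds.

\emph{Case $k\ge3$, $N=3$.} Let $d$ be the least integer with $T_d\ge K-1$; again $d\ge5$. The class $D_{d-1}\times D_1$ has type $(d,T_{d-1}+1)$, with $T_{d-1}+1<K$. From $T_d\le1+(2d/\pi)^2$ we get
$$
d\ge\pi(k-1)\sqrt{1-2/K}\ge\pi(k-1)-\frac{\pi}{2(k-1)}>\pi k-4.
$$
The difference $\alpha_{m,1}-m$ increases with $m$ \cite{IS}, and $\alpha_{5,1}>8.7$. Hence $\alpha_{d+1/2,1}>d+4.2>\pi k=\alpha_{1/2,k}$, which is \eqref{crit1}.

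\emph{Case $k=2$, $N\ge8$.} The product of the Hamming class and $D_1$ has type $(4,10/3)$. Since $10/3<4=K<T_4$, condition \eqref{crit2} holds.

\emph{Case $k=2$, $3\le N\le7$.} The class $D_2\times D_1$ has type $(3,3)$, and \eqref{crit1} follows from the standard values below.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$N$&3&4&5&6&7\\\hline
$\alpha_{m_0,2}$&6.283&7.016&7.725&8.417&9.095\\\hline
$\alpha_{m_0+3,1}$&6.988&7.588&8.183&8.771&9.356\\\hline
\end{tabular}
\end{center}

\subsection{Proof of Proposition \ref{prop:wedge}}
Fix $p\ne3/2$ and put
$$
q=\min\{2,2p-1\},\quad\varepsilon=\frac\pi n,\quad\kappa=\varepsilon^{1/(q+1)},\quad\delta=\kappa^q=\frac\varepsilon\kappa,\quad E_n=\frac{\varepsilon^p\tau_n-\Lambda}\delta.
$$
We shall prove that $0<\liminf E_n\le\limsup E_n<+\infty$ and that, for $p>3/2$,
\begin{equation}\label{E}
E_n\to E:=\mathsf a\,(p\Lambda)^{2/3}(2I/p)^{1/3}.
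\end{equation}
Since $n+t_n=n(1+\delta E_n/\Lambda)^{1/p}$, the proposition then follows from Lemma~\ref{lem:gamma}. Throughout we use the variables $y>0$ and $t\in(0,1)$ given by $r=e^{-\delta y}$ and $\theta=\varepsilon t$.

\emph{Upper bound.} Let $F(\eta)=\int_0^1(s'^2+\eta^2s^2)^{p/2}dt-\Lambda$. We claim that
\begin{equation}\label{F}
F(\eta)\le C(\eta^q+\eta^{\max\{p,q\}}),\qquad\text{and}\quad\lim_{\eta\to0}\frac{F(\eta)}{\eta^2}=\frac{pI}2\quad\text{if }p>\frac32.
\end{equation}
This is clear for $p\ge2$. For $p<2$ we have
$$
(s'^2+\eta^2s^2)^{p/2}-|s'|^p\le\min\big\{\eta^ps^p,\ \tfrac p2\eta^2|s'|^{p-2}s^2\big\}.
$$
If $p>3/2$, the second bound is integrable, and \eqref{F} follows by dominated convergence. If $p<3/2$, use the first bound for $|t-1/2|\le\eta^{p-1}$ and the second elsewhere. By \eqref{sprime}, each part contributes at most $C\eta^{2p-1}$.

Take nonnegative nonzero functions $a\in C_c^\infty(0,+\infty)$ and $\psi\in C_c^\infty(\mathbb R^{N-2})$; for $N=2$ omit $\psi$. Put $z=\delta^{3/4}\zeta$, $A=a(y)\psi(\zeta)$ and $u=As(t)$. On the support of $u$ we have $r^2+|z|^2\le1-c\delta+C\delta^{3/2}$, so $u\in W_0^{1,p}(B^{\pi/n})$ for large $n$. Where $A>0$,
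$$
(\varepsilon r)^2|\nabla u|^2=A^2(s'^2+\kappa^2\xi^2s^2),\qquad\xi^2=\frac{a'^2}{a^2}+r^2\delta^{1/2}\frac{|\nabla\psi|^2}{\psi^2}.
$$
The volume element is proportional to $r^2\,dy\,dt\,d\zeta$. Hence
$$
E_n\le\frac{\iint r^2A^p\,\delta^{-1}\big[(r^{-p}-1)\Lambda+r^{-p}F(\kappa\xi)\big]dy\,d\zeta}{\iint r^2A^p\,dy\,d\zeta}.
$$
Nonnegative test functions satisfy $a'^2\le Ca$ and $|\nabla\psi|^2\le C\psi$, so $\xi^2\le C/A$. By \eqref{F}, the integrands are bounded uniformly in $n$. This proves $\limsup E_n<+\infty$.

For $p>3/2$, dominated convergence gives, with $w=a^{p/2}$,
$$
\limsup_{n\to+\infty}E_n\le\int_0^\infty\Big(p\Lambda yw^2+\frac{2I}pw'^2\Big)dy\Big/\int_0^\infty w^2\,dy.
$$
Any nonnegative $w\in C_c^\infty(0,+\infty)$ is an $H^1$-limit of such functions with supports in a fixed compact set: cut off $w^{2/p}$ smoothly where $w$ is small. So the infimum of the right side is the first Dirichlet eigenvalue of the operator $-\frac{2I}p\frac{d^2}{dy^2}+p\Lambda y$ on the half-line, which is $E$.

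\emph{Lower bound.} Every slice $z=\mathrm{const}$ of the wedge is contained in the planar sector, so we may assume $N=2$. Choose $u=u_n\in C_c^\infty(B^{\pi/n})$ with $R(u)\le\tau_n+1$, and note that $\varepsilon^p=o(\delta)$. Put
$$
\omega(y)=e^{-2\delta y},\quad\rho(y)=\int_0^1|u|^p\,dt,\quad D(y)=\int_0^1(u_t^2+\kappa^2u_y^2)^{p/2}dt-\Lambda\rho(y),
$$
and normalize $u$ by $\int_0^\infty\rho\,\omega\,dy=1$. Then $D(y)\ge Q(u(y,\cdot))\ge0$ and
$$
\varepsilon^pR(u)=\int_0^\infty e^{p\delta y}(D+\Lambda\rho)\,\omega\,dy.
$$
As $e^{p\delta y}\ge1+p\delta y$, we obtain
\begin{equation}\label{low1}
E_n+o(1)\ge\int_0^\infty\big(\delta^{-1}D+p\Lambda y\rho\big)\,\omega\,dy.
\end{equation}
By the upper bound, $\int D\omega\,dy=O(\delta)$. Lemma~\ref{lem:lock} therefore yields
\begin{equation}\label{low2}
\int_0^\infty\big\||u(y,\cdot)|^p-\rho(y)s^p\big\|_\infty\,\omega\,dy\to0.
\end{equation}

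We now use a perturbation of Picone's inequality (cf.\ \cite{AH}). The function $Z=|s'|^{p-2}s'/s^{p-1}$ satisfies $Z'=-\Lambda-(p-1)|Z|^{p'}$. Let $\Xi(y,t)$ be bounded, measurable, and uniformly Lipschitz in $y$. By Young's inequality,
$$
(u_t^2+\kappa^2u_y^2)^{p/2}\ge Z(|u|^p)_t+\kappa\,\Xi\,(|u|^p)_y-(p-1)(Z^2+\Xi^2)^{p'/2}|u|^p.
$$
Multiplying by $\omega$ and integrating by parts, we get $\int D\omega\,dy\ge-\iint\Gamma|u|^p\omega\,dt\,dy$, where
$$
\Gamma=\kappa\,\Xi_y-2\delta\kappa\,\Xi+(p-1)\big((Z^2+\Xi^2)^{p'/2}-|Z|^{p'}\big).
$$
Suppose that $\int_0^1|\Gamma|\,dt=O(\delta)$ uniformly in $y$, as will be the case for both choices of $\Xi$ below. Then \eqref{low2} allows us to replace $|u|^p$ by $\rho s^p$, and \eqref{low1} gives
\begin{equation}\label{low3}
E_n+o(1)\ge\operatorname*{ess\,inf}_{y>0}\Big(p\Lambda y-\frac1\delta\int_0^1\Gamma s^p\,dt\Big).
\end{equation}

Let $p>3/2$, so that $\delta=\kappa^2$. Fix a compact set $J\subset(0,1)\setminus\{1/2\}$ of positive measure and a bounded Lipschitz function $b(y)$. Take $\Xi=\kappa\,b(y)|Z|^{2-p'}\mathbf 1_J(t)$. Then $\Gamma/\delta\to(b'+\frac p2b^2)|Z|^{2-p'}\mathbf 1_J$ uniformly. Since $|Z|^{2-p'}s^p=|s'|^{p-2}s^2$, we find
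$$
\liminf_{n\to+\infty}E_n\ge\operatorname*{ess\,inf}_{y>0}\Big(p\Lambda y-I_J\big(b'+\tfrac p2b^2\big)\Big),\qquad I_J=\int_J|s'|^{p-2}s^2\,dt.
$$
For $0<\mathsf a'<\mathsf a$ and $\beta^3=p^2\Lambda/(2I_J)$ let $w(y)=\mathrm{Ai}(\beta y-\mathsf a')$, which is positive on $[0,+\infty)$. Put $b=\frac2pw'/w$ on $[0,y_1]$ and $b=b(y_1)$ for $y>y_1$. On $(0,y_1)$ we have $b'+\frac p2b^2=\frac2pw''/w$, so the expression under the infimum equals
$$
E'=\mathsf a'(p\Lambda)^{2/3}(2I_J/p)^{1/3}.
$$
For $y>y_1$ it is at least $E'+I_J\,b'(y_1-)$. By the asymptotics of the Airy function, $(\mathrm{Ai}'/\mathrm{Ai})'(x)\to0$ as $x\to+\infty$, and hence $b'(y_1-)\to0$ as $y_1\to+\infty$. Letting $y_1\to+\infty$, $\mathsf a'\to\mathsf a$ and $I_J\to I$, we arrive at \eqref{E}.

Let $p<3/2$, so that $\delta=\kappa^{2p-1}$. For $\eta\in(0,1)$ take
$$
\Xi=\eta\,\kappa^{p-1}(1-y)_+\mathbf 1_{J_n}(t),\qquad J_n=\{|t-1/2|\le\kappa^{p-1}\}.
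$$
By \eqref{sprime}, $|Z|\le C\kappa^{p-1}$ on $J_n$. Since $p'>2$, on $(0,1)\times J_n$ we have
$$
0\le(Z^2+\Xi^2)^{p'/2}-|Z|^{p'}\le\tfrac{p'}2\,\Xi^2(Z^2+\Xi^2)^{p'/2-1}\le C\eta^2\kappa^p.
$$
Thus $|\Gamma|\le C\kappa^p$ and $\Gamma\le(-\eta+C\eta^2)\kappa^p$ on this set, while $\Gamma=0$ elsewhere. Note that $\kappa^p|J_n|=2\delta$ and $s^p\ge c$ on $J_n$. For a small fixed $\eta$, the expression in \eqref{low3} is therefore at least $c\eta$ for $y<1$, and at least $p\Lambda$ for $y>1$. Hence $\liminf E_n>0$.

\subsection{Proof of Theorem \ref{th:dense}}
For fixed $p$, Lemma~\ref{lem:zeros} gives
\begin{equation}\label{diff}
\frac\pi{\pi_p}\big(\tau_n(p)^{1/p}-\mu_k(p)^{1/p}\big)=t_n(p)-(\pi k-n)+O(\log k).
\end{equation}
Let $p_1>3/2$, and fix a small $\eta>0$. Consider the integers $n$ with
$$
(\gamma(p_2)+\eta)(\pi k)^{1/3}\le\pi k-n\le(\gamma(p_1)-\eta)(\pi k)^{1/3}.
$$
By Proposition~\ref{prop:wedge}(i), for large $k$ and all such $n$ the quantity \eqref{diff} is positive at $p_1$ and negative at $p_2$. So $\tau_n(p)=\mu_k(p)$ for some $p\in(p_1,p_2)$. Different $n$ give different $p$, because $\tau_n(p)$ increases strictly with $n$. Counting these $n$ and letting $\eta\to0$ proves (i).

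If $p_1<3/2$, we may decrease $p_2$ so that $p_2<3/2$. By Proposition~\ref{prop:wedge}(ii), the same argument applies to all $n$ with
$$
Ck^{1/(2p_2)}\le\pi k-n\le ck^{1/(2p_1)},
$$
where $C$ is large and $c$ is small. This proves (ii). The bound $M_k\ge ck^{1/3}$ follows from (i), (ii) and Lemma~\ref{lem:gamma}; if $p_1=3/2$, we first increase $p_1$ slightly.

\subsection{Proof of Theorem \ref{th:var}}
Part (i) follows from $ck\le\nu_k\le Ck$, Lemma~\ref{lem:weyl}, and $\lambda_1(p)<\mu_k(p)$.

To prove (ii), let $p>2$ and $j\ge2$, and suppose that all eigenfunctions of $\lambda_j(p)$ are radial. Then $\lambda_j(p)=\mu_k(p)$ for some $k\ge2$, and the only critical points on $\mathcal S$ at this level are $\pm\Phi_k/\|\Phi_k\|_p$. Lemmas~\ref{lem:index} and \ref{lem:LS}, together with part (i), give
$$
c\,p^{(N-1)/2}k^N<j\le Ck^N.
$$
Hence $p$ is bounded by a constant depending only on $N$.

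\subsection{Proof of Theorem \ref{th:nonvar}}
We distinguish critical points by their order of rotational symmetry, an idea used for semilinear equations in \cite{Li,GI}. Let $X_m$ consist of the functions in $W_0^{1,p}(B)$ invariant under the rotation by $2\pi/m$, and put $\sigma_m=\lambda_2(p;X_m)$. Applying \eqref{disjoint} to $\Phi_2^\pm$, we get
$$
\lambda_1(p)<\lambda_2(p)\le\sigma_m\le\mu_2(p).
$$
Let $2\le m\le M:=\lfloor c\sqrt p\rfloor$, with $c$ from Lemma~\ref{lem:index}. If all eigenfunctions of $\sigma_m$ in $X_m$ were radial, they would be multiples of $\Phi_2$, and Lemma~\ref{lem:index} would contradict Lemma~\ref{lem:LS} with $j=2$. So $\sigma_m$ has a nonradial eigenfunction $u\in X_m$. It changes sign, and $R(u^\pm)=\sigma_m$.

Neither $u^+$ nor $u^-$ is radial. Suppose, say, that $u^+$ is. On each component of the radial open set $B\setminus\overline{\{u>0\}}$, the strong maximum principle gives $u\equiv0$ or $u<0$. In the latter case $-u$ is a first eigenfunction of that component, and hence radial by simplicity. Then $u$ is radial, a contradiction.

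Now let $\tilde u(r,\theta)=u(r,\frac{m-1}m\theta)$, so that $\tilde u\in X_{m-1}$. This substitution preserves integrals of $2\pi/m$-periodic functions over $B$, and it multiplies the angular derivative by $\frac{m-1}m$. Therefore $R(\tilde u^\pm)<\sigma_m$, and \eqref{disjoint} yields $\sigma_{m-1}<\sigma_m$. Thus
$$
\sigma_1<\sigma_2<\dots<\sigma_M\le\mu_2(p).
$$
By Lemmas~\ref{lem:zeros} and \ref{lem:weyl}, each of the three minimax sequences has at most $C$ terms not exceeding $\mu_2(p)$, with $C$ independent of $p$. At least $M-1-3C$ of the eigenvalues $\sigma_1,\dots,\sigma_{M-1}$ therefore belong to none of them, which completes the proof.

\end{document}
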